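# On the Automatic Preservation of Projective Limits by Functors on Categories of Topological Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove preservation theorems for projective limits that apply to arbitrary functors. An endofunctor on Polish spaces preserves countable projective limits if and only if it preserves closed embeddings and binary intersections. With no assumption at all, it satisfies Kolmogorov's extension theorem and has a terminal coalgebra. Similar results hold for quasi-Polish spaces, where we classify the limit-preserving functors by their values on finite Boolean cubes. An endofunctor on sober spaces preserves all projective limits if and only if it preserves coreflexive equalizers and does not raise weights exponentially. On compact Hausdorff spaces, the continuity axiom in Shchepin's definition of a normal functor is redundant. As an application, we extend Steenrod's theorem from sober to well-filtered spaces.

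## 1. Introduction

Kolmogorov's extension theorem, in the form given to it by Bochner and Prokhorov, says that the probability measure functor preserves countable projective limits of Polish spaces. Analogous theorems have been proved, one functor at a time, for continuous valuations [8], for Vietoris hyperspaces [2, 11], and for the functors of non-deterministic, probabilistic and mixed choice [9]. At the end of the latter paper, Goubault-Larrecq wishes for a general preservation theorem, and judges one unlikely to exist.

We show that such theorems exist, and that they require no knowledge of how the functor is built. Below, a functor is merely an assignment that respects identities and composition. Its action on maps is not assumed to be continuous, monotonic or measurable.

Write $w(X)$ for the weight of a space $X$. Call a functor $T$ *moderate* if, for all sufficiently large cardinals $\lambda$, $w(X)\le\lambda$ implies $w(TX)<2^\lambda$.

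**Theorem A.** *Let $T$ be any endofunctor on Polish spaces.*

1. *For all non-empty Polish spaces $X_n$, the canonical map $T(\prod_n X_n)\to\varprojlim_n T(X_0\times\dots\times X_n)$ is a homeomorphism. Moreover, $T$ has a terminal coalgebra, obtained in $\omega$ steps.*
2. *$T$ preserves all $\omega$-projective limits if and only if it preserves closed embeddings and intersections of pairs of closed subspaces.*

*The same holds for quasi-Polish spaces, with $\mathbf\Pi^0_2$ subspaces in place of closed subspaces.*

**Theorem B.** *An endofunctor on compact Hausdorff spaces that preserves embeddings and intersections of pairs of closed subspaces preserves all projective limits if and only if it is moderate.*

**Theorem C.** *An endofunctor on sober spaces preserves all projective limits if and only if it is moderate and preserves coreflexive equalizers.*

**Theorem D.** *Restriction is an equivalence between the endofunctors on quasi-Polish spaces that preserve $\omega$-projective limits and the locally monotonic functors from finite Boolean cubes to quasi-Polish spaces.*

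Many functors of [9] preserve only some projective limits. Theorem 7.1 covers this situation. It attaches to each projective system one equalizer, independent of the functor, whose preservation is equivalent to that of the limit.

Earlier general theories take some form of continuity as a hypothesis. Preservation of projective limits is one of the axioms of Shchepin's normal functors [14], and Theorem B shows that it follows from the others. Dahlqvist, Danos and Garnier [3] assume the preservation of certain projective limits in order to extend natural transformations from finite spaces to Polish spaces; Theorem D is in the same spirit. In domain theory, locally continuous functors preserve limits of ep-systems [16], and we reuse that argument in Proposition 6.1.

Results about *all* functors are known for categories of sets and the like, see Koubek [13] and Adámek [1]. The counting argument of Section 4 is a topological relative of the use of almost disjoint families in that subject.

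**Outline.** After some preliminaries, Section 3 relates projective limits to products and equalizers. Section 4 shows that functors of moderate growth act continuously on maps. Theorems A, B and C are proved in Sections 5, 6 and 7. We apply them to the Smyth hyperspace in Section 8, and to valuations and previsions in Section 9. Theorem D is proved in Section 10, and Section 11 lists open questions.

## 2. Preliminaries

We follow the terminology of [7, 9] and work in ZFC. Compactness does not include separation. The specialization preordering is written $\le$, and maps are compared pointwise. We write $\mathbb S$ for Sierpiński space $\{0<1\}$ and $\mathbf 2$ for the two-point discrete space.

A space is *pointed* if it has a least element. The *lift* $X_\bot$ is $X$ plus a point $\bot$; its open sets are $X_\bot$ and those of $X$. We let $\chi\colon X_\bot\to\mathbb S$ be the characteristic map of $X$.

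A continuous map is *full* if every open subset of its domain is the inverse image of an open set. A full map with $T_0$ domain is an embedding.

A *monotone convergence space* is a $T_0$ space in which every directed family has a supremum and converges to it. Sober spaces are examples. Continuous maps between such spaces preserve directed suprema.

For open subsets $U,V$ of $Y$, let $U\Rightarrow V$ be $(Y\smallsetminus U)\cup V$. This is the equalizer of the characteristic maps of $U$ and $U\cap V$. The sober subspaces of a sober space are exactly the intersections of such sets [12, Corollary 3.5]. Countable intersections of such sets are called $\mathbf\Pi^0_2$; in a metrizable space they are the $G_\delta$ sets.

The *quasi-Polish* spaces are the homeomorphs of $\mathbf\Pi^0_2$ subspaces of $\mathbb S^\omega$. They include the Polish spaces, are sober and Baire, and are closed under countable products, $\mathbf\Pi^0_2$ subspaces and equalizers [4].

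In round $n$ of the *strong Choquet game*, Player I picks a point and an open neighborhood $V_n$ of it, with $V_n\subseteq U_{n-1}$ if $n\geq1$. Player II answers with an open neighborhood $U_n\subseteq V_n$ of the same point.

**Fact 2.1** ([4]; see also [5, Propositions 5.1 and 9.1]). *On a quasi-Polish space, Player II has a strategy ensuring that $(U_n)_n$ is a base of neighborhoods of some point.*

A projective system $(p_{ij}\colon X_j\to X_i)_{i\sqsubseteq j\in I}$ is indexed by a directed preordered set. Its limit $X,(p_i)_{i\in I}$ is the subspace of $\prod_iX_i$ consisting of the compatible tuples, or *threads*. It is an *$\omega$-projective* system if $I$ has a countable cofinal subset; we may then assume $I=\mathbb N$. A functor $T$ *preserves* the limit if the *comparison map*
$$\varphi\colon TX\to\varprojlim TX_i,\qquad t\mapsto(Tp_i(t))_{i\in I},$$
is a homeomorphism. If some $X_i$ is empty, then the system is eventually constant, and every functor preserves its limit.

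## 3. The general setting

**Definition 3.1.** An *$\omega$-complete class* is a full subcategory $\mathbf C$ of $\mathbf{Top}$ that contains $\mathbf 2$ and is closed under homeomorphisms, equalizers and countable products. It is *complete* if it is closed under all products.

The classes $\mathbf{Pol}$ and $\mathbf{QPol}$ of Polish and quasi-Polish spaces are $\omega$-complete. The classes $\mathbf{Comp}$ of compact Hausdorff spaces, $\mathbf{Sob}$ of sober spaces, and $\mathbf{Top}$ are complete. From now on, $\mathbf C$ is an $\omega$-complete class and $T\colon\mathbf C\to\mathbf{Top}$ is a functor.

A pair $f,g\colon Y\to Z$ is *coreflexive* if $rf=rg=\mathrm{id}_Y$ for some continuous $r\colon Z\to Y$. Let $e\colon E\to Y$ be the inclusion of its equalizer $E=\mathrm{Eq}(f,g)$. We say that $T$ *preserves* this equalizer if $Te$ is a homeomorphism onto $\mathrm{Eq}(Tf,Tg)$.

A *regular subspace* of $Y$ is the equalizer of any two morphisms of $\mathbf C$ with domain $Y$. These are the closed subspaces in $\mathbf{Pol}$ and $\mathbf{Comp}$, the $\mathbf\Pi^0_2$ subspaces in $\mathbf{QPol}$, and the sober subspaces in $\mathbf{Sob}$.

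**Lemma 3.2.** *$T$ preserves coreflexive equalizers if and only if:*

1. *$T$ maps the inclusion of each regular subspace $A\subseteq Y$ to an embedding, through which we regard $TA$ as a subspace of $TY$; and*
2. *$T(A\cap B)=TA\cap TB$ for all regular subspaces $A,B$ of $Y$.*

*Proof.* If $A=\mathrm{Eq}(a,a')$, then $A$ is also the equalizer of the coreflexive pair $\langle\mathrm{id},a\rangle,\langle\mathrm{id},a'\rangle$. Hence preservation of coreflexive equalizers implies item 1. If also $B=\mathrm{Eq}(b,b')$ and $t\in TA\cap TB$, then
$$T\langle\mathrm{id},a,b\rangle(t)=T\langle\mathrm{id},a',b\rangle(t)=T\langle\mathrm{id},a',b'\rangle(t),$$
so $t\in T(A\cap B)$. This gives item 2.

Conversely, let $f,g,r,e$ be as above. The subspaces $f[Y]=\mathrm{Eq}(\mathrm{id},fr)$ and $g[Y]$ of $Z$ are regular, with intersection $f[E]$. If $Tf(t)=Tg(t)$, then by item 2 this element equals $T(fe)(s)$ for some $s\in TE$. Applying $Tr$ gives $t=Te(s)$. By item 1, $Te$ is an embedding. $\square$

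Every product $\Pi=\prod_{k\in K}X_k$ is the projective limit of its finite subproducts $\Pi_F$, with projections $\pi_F$. We call this the *Kolmogorov limit* $\Pi$.

Given a projective system, let $Y=\prod_{i\in I}X_i$ and $Z=\prod_{i\sqsubseteq j}X_i$. Define $u,v\colon Y\to Z$ by
$$u(y)_{ij}=y_i,\qquad v(y)_{ij}=p_{ij}(y_j).$$
This pair is coreflexive, through $z\mapsto(z_{ii})_i$, and its equalizer is $X$. For a finite set $F\subseteq I$ with an upper bound $m$, let $d_{Fm}=\langle p_{im}\rangle_{i\in F}\colon X_m\to Y_F$.

**Lemma 3.3.** *Assume that $Y,Z$ are in $\mathbf C$ and that $T$ preserves the Kolmogorov limits $Y$ and $Z$. Then $s\mapsto(T\pi_i(s))_i$ is a homeomorphism of $\mathrm{Eq}(Tu,Tv)$ onto $\varprojlim TX_i$. Its inverse $\psi$ is characterized by*
$$T\pi_F(\psi(t))=Td_{Fm}(t_m).\tag{1}$$
*Hence $T$ preserves the projective limit if and only if it preserves the equalizer of $u$ and $v$.*

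*Proof.* For a thread $t$, the elements $Td_{Fm}(t_m)$ do not depend on $m$, and are compatible as $F$ varies. So (1) defines a continuous map $\psi$ into $TY$, and $T\pi_i(\psi(t))=t_i$.

Projecting $Z$ onto a finite subproduct turns $u,v$ into maps $a\pi_F,b\pi_F$ with $ad_{Fm}=bd_{Fm}$. Therefore $Tu(\psi(t))$ and $Tv(\psi(t))$ have the same finite projections, and are equal.

Conversely, let $Tu(s)=Tv(s)$, and put $t_i=T\pi_i(s)$. Projecting $Z$ onto the coordinates $(i,m)$, $i\in F$, turns $u$ into $\pi_F$ and $v$ into $d_{Fm}\pi_m$. Hence $T\pi_F(s)=Td_{Fm}(t_m)$. The case of singletons $F$ shows that $t$ is a thread, and the general case shows that $s=\psi(t)$. $\square$

In the other direction, a coreflexive equalizer can be simulated by a projective limit.

**Proposition 3.4.** *Let $\mathbf C$ be $\mathbf{Pol}$, $\mathbf{QPol}$ or $\mathbf{Sob}$. If $T$ preserves $\omega$-projective limits, then it preserves coreflexive equalizers.*

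*Proof.* Let $f,g\colon Y\to Z$ have common retraction $r$ and equalizer $e\colon E\to Y$. Let
$$W=\{(y,\vec z,\vec z\,')\in Y\times Z^\omega\times Z^\omega\mid f(y)\in cl\{z_n\mid n\in\mathbb N\},\ g(y)\in cl\{z'_n\mid n\in\mathbb N\}\}.$$
The first condition says that, for each $V$ in a base of $Z$, $f(y)\in V$ implies $z_n\in V$ for some $n$. The second is similar. So $W$ is an intersection of sets of the form $U\Rightarrow U'$, countably many if $Z$ is second-countable. Hence $W$ is in $\mathbf C$.

Write $z^\omega$ for a constant sequence, and use a dot for prefixing. Define $S\colon W\to W$ and $k\colon Y\to W$ by
$$S(y,\vec z,\vec z\,')=(y,\ g(y)\cdot\vec z,\ f(y)\cdot\vec z\,'),\qquad k(y)=(y,f(y)^\omega,g(y)^\omega).$$
Consider the system $W\leftarrow W\leftarrow\cdots$ with bonding map $S$. All entries of a thread must equal $(y,g(y)^\omega,f(y)^\omega)$, for one $y$. That point is in $W$ if and only if $f(y)\le g(y)\le f(y)$, that is, $y\in E$. So $E$, with all cone maps equal to $ke$, is a limit of this system.

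Define $h,h'\colon Z\to W$ by letting $y=r(z)$ and
$$h(z)=(y,\ z\cdot f(y)^\omega,\ g(y)^\omega),\qquad h'(z)=(y,\ g(y)\cdot f(y)^\omega,\ z\cdot g(y)^\omega).$$
Then $hf=k$, $hg=h'g$ and $h'f=Sk$. For $t\in\mathrm{Eq}(Tf,Tg)$, it follows that $Tk(t)=TS(Tk(t))$. Thus the constant sequence $Tk(t)$ is a thread.

Since $T$ preserves the limit, there is a unique $\theta(t)\in TE$ with $T(ke)(\theta(t))=Tk(t)$, and $\theta$ is continuous. As $k$ has a retraction, $Te(\theta(t))=t$. By uniqueness, $\theta(Te(s))=s$ for all $s\in TE$. $\square$

## 4. Automatic continuity

Let $\kappa$ be an infinite regular cardinal, and give $[0,\kappa]$ its order topology.

**Definition 4.1.** $T$ *respects $\kappa$-convergence* if the following holds for all $X,Y$ in $\mathbf C$. For every continuous map $f\colon[0,\kappa]\times X\to Y$, with $f_\alpha=f(\alpha,\_)$, and every $t\in TX$, the net $(Tf_\alpha(t))_{\alpha<\kappa}$ converges to $Tf_\kappa(t)$.

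A single failure of this property can be replicated along all the branches of a tree.

**Lemma 4.2.** *Let $\lambda$ be a strong limit cardinal of cofinality $\kappa$, possibly $\omega$, and let $\mathbf C$ be closed under products of $\lambda$ factors. If the condition of Definition 4.1 fails for some $f$ and $t\in TX$, then there is a space $P$ in $\mathbf C$, of weight at most $\lambda$, such that $T(P\times X)$ has a discrete subspace of cardinality $2^\lambda$.*

*Proof.* There is an open neighborhood $U$ of $Tf_\kappa(t)$ such that $B=\{\alpha<\kappa\mid Tf_\alpha(t)\notin U\}$ is unbounded. Let $(\lambda_\alpha)_{\alpha<\kappa}$ be an increasing sequence of ordinals cofinal in $\lambda$, and let
$$D_\alpha=\bigcup\{\lambda_\beta\mid\beta\in B,\ \beta\le\alpha\}.$$
The sets $D_\alpha$ form a chain with union $\lambda$, and each element of $\lambda$ first appears in that chain at an index in $B$. Since $\lambda$ is a strong limit, the set $N=\{(\alpha,s)\mid\alpha<\kappa,\ s\subseteq D_\alpha\}$ has cardinality at most $\lambda$. Let
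$$P=\{z\in\mathbf 2^N\mid z(\alpha,s)\le z(\beta,s\cap D_\beta)\text{ whenever }\beta\le\alpha\},$$
where bits are compared numerically. This space has weight at most $\lambda$. It is defined by at most $\lambda$ equations between continuous $\mathbf 2$-valued maps, so it is in $\mathbf C$.

For $a\subseteq\lambda$, define $z_a\in P$ by letting $z_a(\alpha,s)=1$ if and only if $s=a\cap D_\alpha$. For $z\in P$, let $\rho_a(z)$ be the least $\alpha$ with $z(\alpha,a\cap D_\alpha)=0$, or $\kappa$ if there is none.

For $\alpha<\kappa$, we have $\rho_a(z)>\alpha$ if and only if $z(\alpha,a\cap D_\alpha)=1$, which is a clopen condition. The intervals $]\alpha,\kappa]$ and their complements generate the order topology, so $\rho_a\colon P\to[0,\kappa]$ is continuous. We have $\rho_a(z_a)=\kappa$. For $b\ne a$, $\rho_a(z_b)$ is the least $\alpha$ such that $a\cap D_\alpha\ne b\cap D_\alpha$, and therefore lies in $B$.

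Let $t_b\in T(P\times X)$ be the image of $t$ under $T$ of the map $x\mapsto(z_b,x)$. Let $O_a$ be the inverse image of $U$ under $T(f\circ(\rho_a\times\mathrm{id}_X))$. Then $O_a$ is open, and
$$t_b\in O_a\iff Tf_{\rho_a(z_b)}(t)\in U\iff a=b.$$
So the points $t_b$ are distinct and form a discrete subspace. $\square$

**Theorem 4.3.**

1. *If every $TX$ is second-countable, then $T$ respects $\omega$-convergence.*
2. *If $\mathbf C$ is complete and $T$ is moderate, then $T$ respects $\kappa$-convergence for every infinite regular $\kappa$.*

*Proof.* The weight of a space bounds the cardinality of its discrete subspaces. For item 1, apply Lemma 4.2 with $\lambda=\omega$. For item 2, take $\lambda=\beth_{\gamma+\kappa}$, a strong limit cardinal of cofinality $\kappa$. For $\gamma$ large enough, $w(P\times X)\le\lambda$ and hence $w(T(P\times X))<2^\lambda$. $\square$

**Corollary 4.4.** *Let $T$ respect $\omega$-convergence.*

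1. *$T$ is locally monotonic: $f\le g$ implies $Tf\le Tg$.*
2. *If $f_0\le f_1\le\cdots$ and $f^{-1}(V)=\bigcup_nf_n^{-1}(V)$ for all open $V$, then $Tf(t)=\sup_nTf_n(t)$ for all $t$.*

*Proof.* 1. Let $f_n=g$ for $n<\omega$, and $f_\omega=f$. This family is jointly continuous, since the inverse image of an open set $V$ is $([0,\omega]\times f^{-1}(V))\cup([0,\omega[\times g^{-1}(V))$. So the constant sequence $Tg(t)$ converges to $Tf(t)$, which means $Tf(t)\le Tg(t)$.

2. With $f_\omega=f$, the inverse image of $V$ is $\bigcup_n[n,\omega]\times f_n^{-1}(V)$, which is open. So $Tf(t)$ is a limit of the sequence $Tf_n(t)$. It is an upper bound by item 1, hence the least one. $\square$

## 5. Polish and quasi-Polish spaces

A projective system indexed by $\mathbb N$ is *split* if each $p_{n(n+1)}$ has a continuous section.

**Theorem 5.1.** *Every functor $T$ from an $\omega$-complete class to $\mathbf{QPol}$ preserves the limits of split systems.*

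The idea is to transmit a point of $X$ as a sequence of approximations, at an adjustable rate. Changing the rate late enough has little effect after applying $T$, while any rate that tends to infinity can be decoded continuously.

*Proof.* Composing sections gives continuous maps $s_n\colon X_n\to X$ with $p_ns_n=\mathrm{id}$. Let $r_n=s_np_n$ and $r_\omega=\mathrm{id}_X$. For finite $m\le n$, we have $p_mr_n=p_m$ and $r_mr_n=r_m$. The first identity shows that $(n,x)\mapsto r_n(x)$ is continuous on $[0,\omega]\times X$.

*Encoding.* Let $A\subseteq[0,\omega]^{\mathbb N}$ be the space of non-decreasing sequences, and let
$$Y=\{(\sigma,y)\in A\times X^{\mathbb N}\mid p_n(y_k)=p_n(y_{k+1})\text{ for all }n,k\in\mathbb N\text{ with }n\le\sigma_k\}.$$
The space $[0,\omega]$ is a retract of $\mathbf 2^{\mathbb N}$, and $A$ is an equalizer, so both are in $\mathbf C$. Each condition defining $Y$ is an equation imposed on a clopen set, hence an equalizer. So $Y$ is in $\mathbf C$.

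For $\sigma\in A$, define $g_\sigma\colon X\to Y$ by $g_\sigma(x)=(\sigma,(r_{\sigma_k}(x))_k)$. This is jointly continuous in $\sigma$ and $x$. By Theorem 4.3, for every $t\in TX$,
$$\sigma^m\to\sigma\text{ in }A\quad\text{implies}\quad Tg_{\sigma^m}(t)\to Tg_\sigma(t).\tag{2}$$
If all entries of $\sigma$ are at most $n<\omega$, then $g_\sigma=g_\sigma r_n$, so $g_\sigma$ factors through $p_n$.

*Decoding.* Let $\tau$ be a non-decreasing unbounded sequence of natural numbers, and let $K_n$ be the least $k$ with $\tau_k\ge n$. For $(\sigma,y)\in Y$, let $\ell$ be the least $k$ with $\sigma_k<\tau_k$, or $\omega$ if there is none.

If $K_n\le k<\ell$, then $n\le\sigma_k$, so $p_n(y_k)=p_n(y_{k+1})$. Hence $p_n(y_{\min(k,\ell)})$ is constant for $k\ge K_n$. We can therefore define $\delta_\tau\colon Y\to X$ by
$$p_n(\delta_\tau(\sigma,y))=p_n(y_{\min(K_n,\ell)}).$$
Since $\min(K_n,\ell)$ is a locally constant function of $\sigma$, the map $\delta_\tau$ is continuous. The map $p_n\delta_\tau$ depends only on $\tau_0,\dots,\tau_{K_n}$. Moreover,
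$$p_n\delta_\tau g_\sigma=p_n\quad\text{whenever }\sigma_k\ge\tau_k\text{ for all }k\le K_n.\tag{3}$$
In particular, $\delta_\tau g_\sigma=\mathrm{id}_X$ if $\sigma_k\ge\tau_k$ for all $k$.

*The comparison map is an embedding.* Otherwise it is not full. Since $\varprojlim TX_n$ is first-countable, there are then an open set $O\subseteq TX$, a point $t\in O$, and points $t_j\notin O$ with $\varphi(t_j)\to\varphi(t)$.

Write $\bar n\in A$ for the constant sequence $n$. Let $(U_i)_i$ be a decreasing base of open neighborhoods of $Tg_{\bar\omega}(t)$. We make three successive choices.

- By (2), there are $n_0<n_1<\cdots$ with $Tg_{\bar n_i}(t)\in U_i$.
- Since $g_{\bar n_i}$ factors through $p_{n_i}$, and $Tp_{n_i}(t_j)\to Tp_{n_i}(t)$ as $j\to\infty$, there is an index $j_i$ with $Tg_{\bar n_i}(t_{j_i})\in U_i$.
- Let $\sigma^i$ consist of $m_i$ entries $n_i$, followed by entries $\omega$. By (2), we can choose $m_0<m_1<\cdots$ so that $Tg_{\sigma^i}(t_{j_i})\in U_i$.

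Let $\tau_k=n_i$, where $i$ is least such that $k<m_i$. Then $\tau$ is non-decreasing, unbounded, and entrywise below every $\sigma^i$. Therefore
$$t_{j_i}=T\delta_\tau(Tg_{\sigma^i}(t_{j_i}))\longrightarrow T\delta_\tau(Tg_{\bar\omega}(t))=t.$$
This contradicts $t_{j_i}\notin O$.

*The comparison map is surjective.* Now let $(t_n)_n$ be a thread, with $t_n\in TX_n$, and put $\hat t_n=Ts_n(t_n)$. Then $Tp_m(\hat t_n)=t_m$ for $m\le n$.

We choose integers $0=K_0<K_1<\cdots$ inductively. They determine the sequence $\tau$ with value $n$ on $[K_n,K_{n+1}[$. Put
$$\sigma^n=(\min(\tau_k,n))_k,\qquad c_n=p_n\delta_\tau,\qquad u_n=Tg_{\sigma^n}(\hat t_n).$$
These three objects are determined as soon as $K_0,\dots,K_n$ are. By (3), $Tc_m(u_n)=t_m$ for $m\le n$.

Fix a base $(O_{mi})_i$ of open neighborhoods of each $t_m$. We play the strong Choquet game on $TY$ against the strategy of Fact 2.1, with $U_{-1}=TY$. In round $n$, we have $u_n\in U_{n-1}$, and we play $u_n$ with its neighborhood
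$$V_n=U_{n-1}\cap\bigcap_{m,i\le n}(Tc_m)^{-1}(O_{mi}).$$
Let $U_n$ be the answer. Since $g_{\sigma^n}$ factors through $p_n$, we also have $u_n=Tg_{\sigma^n}(\hat t_{n+1})$. As the candidate value of $K_{n+1}$ tends to infinity, $\sigma^{n+1}$ tends to $\sigma^n$. By (2), we can choose $K_{n+1}$ so that $u_{n+1}\in U_n$, and the game continues.

In the end, $(U_n)_n$ is a base of neighborhoods of some $u\in TY$. For each $m$, the point $Tc_m(u)$ lies in every $O_{mi}$, so $t_m\le Tc_m(u)$. Also $u_n\to u$, so the constant sequence $t_m$ converges to $Tc_m(u)$, and $Tc_m(u)\le t_m$. Hence $\varphi(T\delta_\tau(u))=(t_m)_m$. $\square$

In particular, $T$ preserves the Kolmogorov limit of every countable family of non-empty spaces.

**Theorem 5.2.** *Let $T$ be a functor from an $\omega$-complete class $\mathbf C$ to $\mathbf{QPol}$. If $T$ preserves coreflexive equalizers, then it preserves $\omega$-projective limits. The converse holds if $\mathbf C$ is $\mathbf{Pol}$ or $\mathbf{QPol}$.*

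*Proof.* We may assume that $I=\mathbb N$ and that no $X_i$ is empty. Then Lemma 3.3 applies, by Theorem 5.1. The converse is Proposition 3.4. $\square$

**Corollary 5.3.** *Every endofunctor $T$ on the category of Polish spaces, of quasi-Polish spaces, or of compact metrizable spaces has a terminal coalgebra, carried by the limit of $1\leftarrow T1\leftarrow T^21\leftarrow\cdots$.*

*Proof.* It is standard that it suffices for $T$ to preserve this limit (see [2]). If $T1$ is empty, the system is eventually constant. Otherwise $T1\to1$ has a section, hence so do its images under the powers of $T$. Theorem 5.1 then applies. $\square$

Together with Lemma 3.2, this proves Theorem A. For example, the probability measures on a Polish space form a Polish space, and those on a closed subspace $A$ form the subspace defined by $\mu(A)=1$. The classical extension theorem on Polish spaces is a formal consequence of those two facts.

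Neither completeness nor the condition on intersections can be omitted.

**Example 5.4.** For Polish $X$, let $TX$ be the space of non-empty finite subsets of $X$, with the Vietoris topology. This functor has separable metrizable values and satisfies the conditions of Lemma 3.2. It does not preserve $\mathbf 2^\omega=\varprojlim\mathbf 2^n$, since the thread $(\mathbf 2^n)_n$ comes from no finite set.

**Example 5.5.** Let $TX$ be the closure in $X\times X$ of the set of pairs that are joined by a path. This defines a moderate endofunctor on each of $\mathbf{Pol}$, $\mathbf{QPol}$, $\mathbf{Comp}$ and $\mathbf{Sob}$, and it preserves embeddings.

Let $X\subseteq\mathbb R^2$ be the closure of the graph of $\sin(1/x)$, $0<|x|\le1$. It is the intersection, hence the projective limit, of the path-connected compact sets $X_n=X\cup([-1/n,1/n]\times[-1,1])$. The pair of points with abscissae $-1$ and $1$ lies in every $TX_n$, but not in $TX$.

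## 6. Compact Hausdorff spaces

For uncountable systems, we need Kolmogorov limits of arbitrary size. The second case below will serve in Section 7.

**Proposition 6.1.** *Let $\mathbf C$ be complete and $T$ be moderate. Then $T$ preserves the Kolmogorov limit $\Pi=\prod_{k\in K}X_k$ if:*

1. *every $X_k$ is non-empty and the values of $T$ are compact Hausdorff; or*
2. *every $X_k$ is pointed and the values of $T$ are monotone convergence spaces.*

*Proof.* Fix $b\in\Pi$, taking a least element in case 2. For $J\subseteq K$, let $r_J\colon\Pi\to\Pi$ replace the coordinates outside $J$ by those of $b$. For finite $F$, we have $r_F=s_F\pi_F$, where $s_F$ is the section of $\pi_F$ determined by $b$.

Let $J$ be infinite and $\kappa=\mathrm{cf}|J|$. Write $J=J_\kappa$ as the union of an increasing chain $(J_\alpha)_{\alpha<\kappa}$ of sets of smaller cardinality, continuous at limit ordinals. Each set $\{\alpha\le\kappa\mid k\in J_\alpha\}$ is clopen, so $(\alpha,x)\mapsto r_{J_\alpha}(x)$ is continuous. By Theorem 4.3,
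$$Tr_{J_\alpha}(t)\to Tr_J(t)\quad\text{for every }t\in T\Pi.\tag{4}$$

*Case 1.* If $\varphi(t)=\varphi(t')$, then $Tr_J(t)=Tr_J(t')$ for finite $J$. By induction on $|J|$, using (4) and uniqueness of limits, this holds for all $J$. Taking $J=K$ gives $t=t'$.

Each $T\pi_F$ is surjective, since $\pi_F$ has a section. For a thread $(t_F)_F$, the sets $(T\pi_F)^{-1}(t_F)$ therefore form a filtered family of non-empty closed sets, and have a common point. So $\varphi$ is a continuous bijection between compact Hausdorff spaces.

*Case 2.* Let $U$ be open in $T\Pi$. By (4) and induction on $|J|$, if $Tr_J(t)\in U$, then $Tr_F(t)\in U$ for some finite $F\subseteq J$. Also $Tr_F\le\mathrm{id}$ by Corollary 4.4. Hence
$$U=\bigcup_F(T\pi_F)^{-1}\big((Ts_F)^{-1}(U)\big),$$
which shows that $\varphi$ is full.

Let $(t_F)_F$ be a thread. For finite $F\subseteq G$, the projection $\pi_{FG}\colon\Pi_G\to\Pi_F$ satisfies $s_F\pi_{FG}\le s_G$, so $Ts_F(t_F)\le Ts_G(t_G)$. Let $t$ be the supremum of this directed family. Since $T\pi_F(Ts_G(t_G))=t_F$ for all $G\supseteq F$, we obtain $T\pi_F(t)=t_F$. $\square$

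**Theorem 6.2.** *Let $T$ be an endofunctor on $\mathbf{Comp}$ that preserves embeddings and intersections of pairs of closed subspaces. The following are equivalent:*

1. *$T$ preserves all projective limits;*
2. *there is a cardinal $\lambda_0$ such that $w(TX)\le\max(w(X),\lambda_0)$ for all $X$;*
3. *$T$ is moderate.*

*Proof.* Item 2 implies item 3 by Cantor's theorem. Item 3 implies item 1 by Proposition 6.1 and Lemmas 3.2 and 3.3.

Assume item 1, and let $\lambda_0$ be an infinite cardinal bounding all the weights $w(T([0,1]^n))$. Let $\lambda=\max(w(X),\lambda_0)$. Then $X$ embeds in $[0,1]^\lambda$, so $TX$ embeds in $T([0,1]^\lambda)$. The latter is a projective limit of $\lambda$ spaces of weight at most $\lambda$, so has weight at most $\lambda$. $\square$

This is Theorem B. In Shchepin's terminology [14], an endofunctor on $\mathbf{Comp}$ is *continuous* if it preserves projective limits. It is *normal* if it is continuous and preserves the weight of infinite spaces, embeddings, surjections, intersections, preimages, the singleton and the empty space.

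**Corollary 6.3.** *In the definition of a normal functor, continuity follows from the preservation of weight, of embeddings and of binary intersections.* $\square$

**Example 6.4.** A weight condition is needed. Let $TX$ be the Stone–Čech compactification of the underlying set of $X$, taken discrete. This functor preserves embeddings and binary intersections. It does not preserve $\mathbf 2^\omega=\varprojlim\mathbf 2^n$, for cardinality reasons.

## 7. Sober spaces and general spaces

Let $\mathbf C$ be a complete class that is closed under lifts, for example $\mathbf{Sob}$ or $\mathbf{Top}$. Every $X$ is the equalizer of the coreflexive pair
$$\langle\mathrm{id},\chi\rangle,\ \langle\mathrm{id},1\rangle\colon X_\bot\to X_\bot\times\mathbb S.$$
We call this a *lifting equalizer*.

Given a projective system in $\mathbf C$ with limit $X$, form $Y,Z,u,v$ as in Section 3, but for the lifted system of spaces $(X_i)_\bot$, whose bonding maps fix $\bot$. Define $u',v'\colon Y\to Z\times\mathbb S^I$ by
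$$u'(y)=(u(y),(\chi(y_i))_i),\qquad v'(y)=(v(y),(1)_i).$$
This pair is coreflexive, and its equalizer is $X$.

**Theorem 7.1.** *Let $T$ be a moderate functor from $\mathbf C$ to monotone convergence spaces that preserves lifting equalizers. Then $T$ preserves the limit of a given projective system if and only if it preserves the equalizer of the associated pair $u',v'$.*

*Proof.* The spaces $Y$, $Z$ and $Z\times\mathbb S^I$ are products of pointed spaces. By Proposition 6.1, $T$ preserves these Kolmogorov limits. Lemma 3.3 gives a homeomorphism
$$\psi\colon\varprojlim T((X_i)_\bot)\to\mathrm{Eq}(Tu,Tv).$$
Each $TX_i$ is a subspace of $T((X_i)_\bot)$, so $L=\varprojlim TX_i$ is a subspace of the domain of $\psi$. The composite $\psi\varphi$ is the image under $T$ of the inclusion $X\to Y$. It therefore suffices to show that $\psi[L]=\mathrm{Eq}(Tu',Tv')$.

Let $Tu'(s)=Tv'(s)$. Then $Tu(s)=Tv(s)$, so $s=\psi((T\pi_i(s))_i)$. Projecting onto coordinate $(i,i)$ of $Z$ and coordinate $i$ of $\mathbb S^I$ turns $u',v'$ into $\langle\mathrm{id},\chi\rangle\pi_i$ and $\langle\mathrm{id},1\rangle\pi_i$. Since $T$ preserves lifting equalizers, $T\pi_i(s)\in TX_i$. Thus $s\in\psi[L]$.

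Conversely, let $t\in L$. Projecting $Z\times\mathbb S^I$ onto a finite subproduct turns $u',v'$ into maps $a\pi_F,b\pi_F$ such that $ad_{Fm}$ and $bd_{Fm}$ agree on $X_m$. Since $t_m\in TX_m$, equation (1) shows that $Tu'(\psi(t))$ and $Tv'(\psi(t))$ have the same finite projections. Hence they are equal. $\square$

**Theorem 7.2.** *Let $\mathbf C$ be a complete class closed under lifts, and let $T$ be a functor from $\mathbf C$ to monotone convergence spaces. If $T$ is moderate and preserves coreflexive equalizers, then it preserves all projective limits. If $\mathbf C=\mathbf{Sob}$, the converse holds, and then $w(TX)\le\max(w(X),\lambda_0)$ for some fixed $\lambda_0$.*

*Proof.* The first claim follows from Theorem 7.1. For the converse, $T$ preserves coreflexive equalizers by Proposition 3.4. A sober space $X$ of weight at most $\lambda$ is homeomorphic to a regular subspace of $\mathbb S^\lambda$, so $TX$ embeds in $T(\mathbb S^\lambda)$. The weight bound now follows as in Theorem 6.2, with $\mathbb S$ in place of $[0,1]$. $\square$

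This proves Theorem C. The strict inequality in the definition of a moderate functor is sharp.

**Example 7.3.** For sober $X$, let $TX$ be the discrete space of finite subsets of $X$. This functor preserves coreflexive equalizers. For infinite $\lambda$, $w(X)\le\lambda$ implies $|X|\le2^\lambda$, hence $w(TX)\le2^\lambda$. As in Example 5.4, $T$ does not preserve $\varprojlim\mathbf 2^n$.

## 8. The Smyth hyperspace

Let $\mathcal QX$ be the space of non-empty compact saturated subsets of $X$, with basic open sets $\Box U=\{Q\mid Q\subseteq U\}$. Its specialization ordering is $\supseteq$, and $\mathcal Qf(Q)={\uparrow}f[Q]$.

It is shown in [9, Section 6] that $\mathcal Q$ preserves projective limits of sober spaces. The proof uses Steenrod's theorem on limits of compact sober spaces [6, Theorem 2.2.20]. We obtain both results for a strictly larger class.

A $T_0$ space is *well-filtered* if every open set that contains the intersection of a filtered family of compact saturated sets contains one of them. Such intersections are then compact, and are non-empty if the members of the family are.

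**Theorem 8.1.** *$\mathcal Q$ preserves all projective limits of well-filtered spaces.*

*Proof.* The well-filtered spaces are reflective in the $T_0$ spaces [15, 18], so they form a complete class. That class is closed under lifts, since the compact saturated subsets of $X_\bot$ are $X_\bot$ and those of $X$.

Well-filteredness of $X$ makes $\mathcal QX$ a monotone convergence space. The sets $\Box U$, with $U$ a finite union of basic open sets, form a base, so $\mathcal Q$ is moderate. By Theorem 7.2, it remains to consider the equalizer $e\colon E\to Y$ of a pair $f,g$ with common retraction $r$.

The map $\mathcal Qe$ is an embedding, since $(\mathcal Qe)^{-1}(\Box U)=\Box(U\cap E)$. Suppose that ${\uparrow}f[Q]={\uparrow}g[Q]$, and let $y$ be minimal in $Q$. Then $g(y')\le f(y)$ for some $y'\in Q$. Applying $r$ gives $y'\le y$, so $y'=y$ and $g(y)\le f(y)$. By symmetry, $y\in E$.

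By compactness and Zorn's lemma, every point of $Q$ is above a minimal one. So $Q={\uparrow}(Q\cap E)$. It follows that $Q\cap E$ is in $\mathcal QE$ and has image $Q$. $\square$

**Corollary 8.2.** *Every projective limit of non-empty compact well-filtered spaces is non-empty and compact.*

*Proof.* Let $Q_i=\bigcap_{j\sqsupseteq i}{\uparrow}p_{ij}[X_j]$, a directed supremum in $\mathcal QX_i$. The maps $\mathcal Qp_{ij}$ preserve directed suprema, so $(Q_i)_i$ is a thread. By Theorem 8.1, it equals $\varphi(Q)$ for some $Q\in\mathcal QX$.

For every $x\in X$, we have $p_i(x)\in Q_i$ for all $i$, so $\varphi(Q)\le\varphi({\uparrow}x)$. Since $\varphi$ is an embedding, $x\in Q$. Thus $X=Q$. $\square$

## 9. Valuations and previsions

Let $e\colon E\to Y$ be the equalizer of $f,g\colon Y\to Z$, with common retraction $r$. We consider the following property:

> (H) Every closed set $C\subseteq Y$ with $cl(f[C])=cl(g[C])$ is the closure of $C\cap E$.

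It says that the equalizer is preserved by the Hoare functor $\mathcal H_0$ of closed subsets with the lower Vietoris topology.

The next two lemmas are point-set relatives of Heckmann's spatiality theorem [10] and of the coverage theorem of Vickers and Townsend [17].

**Lemma 9.1.** *Property (H) holds for lifting equalizers, and whenever $Y$ and $Z$ are quasi-Polish.*

*Proof.* Let $C$ be as in (H), and let $V$ be open in $Z$. Testing $f[C]$ and $g[C]$ against the open sets $r^{-1}(U)\cap V$ shows that $A=C\cap f^{-1}(V)$ and $B=C\cap g^{-1}(V)$ have the same closure. For a lifting equalizer, the choice $V=X_\bot\times\{1\}$ gives (H).

In general, $(A\cap B)\cup(C\smallsetminus cl(A))$ is open and dense in $C$. On that set, $f(y)\in V$ is equivalent to $g(y)\in V$. In the quasi-Polish case, let $V$ range over a countable base. Since $C$ is Baire and $Z$ is $T_0$, the set $C\cap E$ is dense in $C$. $\square$

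Let $L$ be a continuous lattice with its Scott topology; we need only $\mathbb S^n$ and $[0,\infty]$. Write $[Y\to L]$ for the complete lattice of continuous maps, in which suprema are pointwise.

Since $L$ is an injective space [7], each $k\in[E\to L]$ extends to $Y$. It therefore has a largest extension $k^*$, which depends monotonically on $k$.

**Lemma 9.2.** *Assume (H). Let $F$ be a Scott-continuous map from $[Y\to L]$ to a poset, with $F(hf)=F(hg)$ for all $h\in[Z\to L]$. There is a unique Scott-continuous map $F'$ on $[E\to L]$ such that $F(k)=F'(ke)$ for all $k\in[Y\to L]$.*

*Proof.* We first show that $F(k)=F((ke)^*)$. By Scott-continuity and Zorn's lemma, there is a maximal $k'\ge k$ with $k'e=ke$ and $F(k')=F(k)$.

Fix $b\in L$, and let $O$ be the interior of $\{y\mid b\le k'(y)\}$. Let $V$ be open in $Z$ with $f^{-1}(V)\subseteq O$. Let $h$ be the supremum of $k'r$ and of the map equal to $b$ on $V$ and to the least element elsewhere. Then $hf=k'\le hg$, $hge=ke$, and $F(hg)=F(k')$. Maximality gives $hg=k'$, so $g^{-1}(V)\subseteq O$.

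The same holds with $f$ and $g$ exchanged. Thus $C=Y\smallsetminus O$ satisfies $cl(f[C])=cl(g[C])$, and $C\cap E$ is dense in $C$ by (H).

The open set $\{y\mid b\ll(ke)^*(y)\}$ has the same trace on $E$ as $\{y\mid b\ll k'(y)\}$, which is included in $O$. So it misses $C\cap E$, and therefore misses $C$. In other words, $b\ll(ke)^*(y)$ implies $b\le k'(y)$. Since $b$ is arbitrary, $k'=(ke)^*$, as required.

Now put $F'(k)=F(k^*)$ for $k\in[E\to L]$. For a directed family $(k_d)_d$, the map $\sup_dk_d^*$ extends $\sup_dk_d$. Hence $F'(\sup_dk_d)=F(\sup_dk_d^*)=\sup_dF'(k_d)$. Uniqueness holds because restriction is surjective. $\square$

**Remark 9.3.** To illustrate Theorem 7.1, let $T$ be one of the functors of [9] of linear previsions (that is, continuous valuations), sublinear previsions, superlinear previsions or forks, possibly normalized or subnormalized.

Then $TX$ consists of Scott-continuous maps $[X\to[0,\infty]]\to[0,\infty]$, or pairs of them, with the pointwise topology. The defining conditions are non-strict inequalities involving sums, scalar multiples and constants. They are stable under directed suprema, so $TX$ is a monotone convergence space. Its topology is generated by evaluations at rational step functions on basic open sets, so $T$ is moderate.

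Restriction to $E$ is surjective and commutes with sums, scalar multiples and constants. Hence $Te$ is an embedding, and the defining conditions pass from $F$ to $F'$ in Lemma 9.2. So $T$ preserves every coreflexive equalizer that satisfies (H).

Theorem 7.1 therefore applies to $T$. It also applies to $\mathcal H_0$, which is moderate and has sober values. Consequently, the preservation theorem for $\mathcal H_0$ in [9, Section 7] carries over to all these functors at once.

## 10. Classifying the limit-preserving functors on quasi-Polish spaces

Let $\mathbf{Cube}$ be the category of the spaces $\mathbb S^n$, $n\in\mathbb N$, and of monotonic maps.

**Theorem 10.1.** *Restriction to $\mathbf{Cube}$ is an equivalence from the category of endofunctors on $\mathbf{QPol}$ that preserve $\omega$-projective limits to the category of locally monotonic functors $\mathbf{Cube}\to\mathbf{QPol}$. In both, the morphisms are all natural transformations.*

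*Proof.* Restrictions are locally monotonic by Theorem 4.3 and Corollary 4.4. We build a quasi-inverse.

Let $G\colon\mathbf{Cube}\to\mathbf{QPol}$ be locally monotonic. For any space $X$, let $\widehat GX$ consist of the families $F=(F_n)_n$ of Scott-continuous maps
$$F_n\colon[X\to\mathbb S^n]\to G\mathbb S^n$$
such that $F_m(ah)=Ga(F_n(h))$ for all $a\colon\mathbb S^n\to\mathbb S^m$ and all $h$. Give it the coarsest topology making the evaluations $F\mapsto F_n(h)$ continuous. The formula $\widehat Gp(F)_n(h)=F_n(hp)$ makes $\widehat G$ a functor on $\mathbf{Top}$, depending functorially on $G$. It has four properties.

1. *Its values are monotone convergence spaces.* Indeed, $\widehat GX$ is closed under pointwise directed suprema in a product of such spaces.
2. *It is moderate.* Each $h\colon X\to\mathbb S^n$ is the directed supremum of the maps $h'\le h$ whose components are characteristic maps of finite unions of basic open sets. For open $O$, the set $\{F\mid F_n(h)\in O\}$ is the union of the corresponding sets for $h'$. So $w(\widehat GX)\le\max(w(X),\omega)$.
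3. *It preserves coreflexive equalizers of quasi-Polish spaces.* The map $\widehat Ge$ is an embedding, since every map $E\to\mathbb S^n$ extends to $Y$. If $\widehat Gf(F)=\widehat Gg(F)$, then Lemmas 9.1 and 9.2 provide maps $F'_n$. They inherit the compatibility equations, since restriction is surjective, and $\widehat Ge(F')=F$.
4. *It extends $G$.* The map $F\mapsto F_k(\mathrm{id})$ is a natural homeomorphism $\widehat G\mathbb S^k\to G\mathbb S^k$. Its inverse sends $x$ to the family $h\mapsto Gh(x)$. These maps are monotonic on finite posets, hence Scott-continuous.

By properties 1, 2 and 4 and Proposition 6.1, $\widehat G\mathbb S^\omega\cong\varprojlim G\mathbb S^n$, which is quasi-Polish. Every quasi-Polish space $X$ is the equalizer of a coreflexive pair $\mathbb S^\omega\rightrightarrows\mathbb S^\omega\times\mathbb S^\omega\cong\mathbb S^\omega$. By property 3, $\widehat GX$ is quasi-Polish. Thus $\widehat G$ restricts to an endofunctor on $\mathbf{QPol}$, which preserves $\omega$-projective limits by Theorem 5.2.

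Conversely, let $T$ be an endofunctor on $\mathbf{QPol}$ that preserves $\omega$-projective limits, with restriction $G$. Define
$$\eta_X\colon TX\to\widehat GX,\qquad\eta_X(t)_n(h)=Th(t).$$
Since $X$ is second-countable, every directed family in $[X\to\mathbb S^n]$ contains a non-decreasing sequence with the same supremum. So $\eta_X(t)_n$ is Scott-continuous, by Corollary 4.4.

The maps $\eta_X$ are continuous, and natural in $X$ and $T$. They are homeomorphisms on $\mathbf{Cube}$ by property 4. Both functors preserve the limit $\mathbb S^\omega=\varprojlim\mathbb S^n$, so $\eta_{\mathbb S^\omega}$ is a homeomorphism. Both preserve coreflexive equalizers, by property 3 and Proposition 3.4, so every $\eta_X$ is a homeomorphism. $\square$

This is Theorem D. Limit-preserving functors are closed under composition. Hence units, multiplications and distributive laws for such functors can be constructed, and their equations checked, on the finite spaces $\mathbb S^n$ alone.

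## 11. Conclusion

For functors of moderate growth with suitably complete values, preserving a projective limit amounts to preserving one coreflexive equalizer. The passage to infinitely many coordinates is automatic. Among such functors, the differences observed in [9] are differences in which equalizers are preserved. That question must still be examined for a given functor, and we have not done so for the lens functors of [9].

We leave the following questions open.

1. Does Theorem 5.1 hold for moderate functors on complete classes whose values are LCS-complete, or Čech-complete? Our proof uses first-countability.
2. Is there an analogue of Theorem 10.1 for Polish spaces, based on the spaces $\mathbb R^n$?
3. Does Theorem C hold for endofunctors on locales?
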